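\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}

\title{Triplet-pair systems, commutative algebras and birational representations of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Yang-Baxter maps $F_I$, $F_{II}$ and $F_{IV}$ can be written as systems on two triplets of variables. Atkinson showed that any such system which is consistent on the 5-simplex generates a birational representation of a sequence of Coxeter groups.
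We determine all of the consistent systems, with variables in an arbitrary complex variety and with no assumption on degree.
Up to a birational change of variable, those with $k$ components correspond bijectively to isomorphism classes of pairs consisting of a $k$-dimensional commutative algebra and a primitive binary cubic form over it.
There are exactly three scalar systems, as Atkinson expected, exactly twelve with two components, and infinitely many with seven or more.
Matrix variables give nothing further.
The algebra is not assumed: it is recovered from the tangent spaces of a subvariety of a commutative algebraic group.
\end{abstract}

\section{Introduction}
This paper concerns the local property behind Atkinson's construction of birational Coxeter groups from Yang-Baxter maps \cite{Atk}.
Three of the quadrirational maps of Adler, Bobenko and Suris \cite{ABS} have a hidden symmetry that exchanges variables with parameters. This turns them into \emph{triplet-pair systems}, and as such they are consistent on the 5-simplex.
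The main result of \cite{Atk} is that any triplet-pair system with this consistency generates a birational representation of a Coxeter group with a three-armed graph, and extends to a lattice containing the hypercube.

That result is conditional, and \cite{Atk} has three systems that meet the condition. They all express the linear dependence of three cubic polynomials, called the three-orbit constraint.
In Section 8.1 of \cite{Atk} it is suggested that there are no other scalar examples, and the possibility of multi-component, matrix or non-commutative ones is raised.
Atkinson and Yamada later related the three systems to the elliptic Painlev\'e equation \cite{AY1} and to Coble's group \cite{AY2}, and extended the Coxeter graph, but they did not enlarge or close the list.
The classifications in \cite{ABS,PSTV} concern scalar maps. In the non-abelian maps of Kassotakis and Kouloukas \cite{KK} the parameters are central, so they are not interchangeable with the variables.

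Here the question is answered for any number of components.
We prove that a triplet-pair system is 5-simplex consistent if and only if, after a birational change of variable, it is the three-orbit constraint over a finite-dimensional commutative algebra $A$. The constant orbit is replaced by a binary cubic form $r$ over $A$, and the system determines $(A,r)$ up to isomorphism (Theorem \ref{main}).
So the construction of \cite{Atk} extends to every such pair, and to no other triplet-pair system.
A proof of consistency that needs no machine calculation is obtained on the way.

Extending scalars to a commutative algebra is a standard way to produce examples, see \cite{Ber}, and \cite{Tim} for webs. The substance of the theorem is the converse, for which we use several classical ideas.
The associativity observed in \cite{Atk} gives an algebraic group by Weil's theorem \cite{Weil}.
The Yang-Baxter property then becomes the medial law for symmetric quasigroups, familiar from the chord construction on a cubic curve \cite{Man}.
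The form $r$ comes from a collinearity condition like the one in the theorem of Graf and Sauer \cite{GS}.
The step that produces the algebra is to differentiate the medial law at a point where the quasigroup degenerates.

Section \ref{PRE} gives the definitions and isolates two consequences of consistency.
These are analysed in Sections \ref{GL} and \ref{ML}.
The systems associated with commutative algebras are constructed in Section \ref{EX}, and Section \ref{REC} shows that there are no others.
The classification and its corollaries are stated in Section \ref{CH}, and Section \ref{D} discusses their scope.

\section{Preliminaries, triplet-pairs and the 5-simplex}\label{PRE}
We put the definitions of \cite{Atk} in multi-component form, and extract the two identities on which the classification rests.

Varieties are complex and irreducible.
The variables take values in a variety $X$ whose dimension $k\ge 1$ is called the number of components.
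A statement about \emph{general} points is asserted on a dense Zariski-open set, and rational maps are \emph{independent} if together they define a dominant map.

\begin{definition}\label{tps}
A rational triplet-pair system on $X$ is a closed subvariety $V\subset X^3\times X^3$, with coordinates $x_0,x_1,x_2$ and $y_0,y_1,y_2$, such that
\begin{itemize}
\item[(a)] $V$ is invariant under permutations within each triplet and under exchange of the triplets;
\item[(b)] the projection $V\to X^4$ to $(x_0,x_1,y_0,y_1)$ is birational.
\end{itemize}
Two systems are equivalent if one is carried to the other by a birational map $X\dashrightarrow X'$ applied to all six variables.
\end{definition}
Thus $V$ is the closure of the graph of a rational map
\[
x_2=q(x_0,x_1;y_0,y_1),\qquad y_2=q(y_0,y_1;x_0,x_1).
\]
Any two variables from each triplet are birational coordinates on $V$. In particular $x_1\mapsto x_2$ is a birational involution for general $x_0,y_0,y_1$.

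Put a variable $w_{ij}=w_{ji}$ on each edge of the simplex with vertices $1,\dots,6$. Write $[ijl|mnp]$ for the triplet-pair $w_{ij},w_{jl},w_{il};\ w_{mn},w_{np},w_{mp}$ of two disjoint triangles.
\begin{definition}
The system is 5-simplex consistent if all $w_{ij}$ can be given as rational functions of independent variables
\begin{equation}\label{hex}
w_{12},w_{23},w_{34},w_{45},w_{56},w_{16}
\end{equation}
so that each of the ten triplet-pairs lies in $V$.
\end{definition}

For any system, the triplet-pairs $[123|456]$, $[345|126]$ and $[156|234]$ define
\begin{equation}\label{first}
\begin{aligned}
w_{13}&=q(w_{12},w_{23};w_{45},w_{56}),& w_{46}&=q(w_{45},w_{56};w_{12},w_{23}),\\
w_{35}&=q(w_{34},w_{45};w_{12},w_{16}),& w_{26}&=q(w_{12},w_{16};w_{34},w_{45}),\\
w_{15}&=q(w_{16},w_{56};w_{23},w_{34}),& w_{24}&=q(w_{23},w_{34};w_{16},w_{56}).
\end{aligned}
\end{equation}
Each of the following replacements in (\ref{hex}) is a birational change of coordinates:
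\begin{equation}\label{repl}
(w_{23},w_{16})\to(w_{13},w_{26}),\quad (w_{45},w_{23})\to(w_{35},w_{24}),\quad (w_{34},w_{16})\to(w_{35},w_{26}).
\end{equation}
Consider the two conditions
\begin{itemize}
\item[(T)] the commutative product $(x_0,y_0)\cdot(x_1,y_1)=(y_2,x_2)$ on $X\times X$ is associative;
\item[(C)] $q(w_{34},w_{13};w_{56},w_{26})=q(w_{12},w_{24};w_{56},w_{35})$, with the notation (\ref{first}).
\end{itemize}
The first is the tetrahedral consistency of \cite{Atk}. The second is the identity expressing consistency on the cube, that is, the Yang-Baxter property.

\begin{lemma}\label{TC}
A 5-simplex consistent system satisfies (T) and (C).
\end{lemma}
\begin{proof}
By (\ref{repl}), the four arguments on either side of (C) are independent. Both sides equal $w_{14}$, by $[134|256]$ and $[124|356]$ respectively.

The pairs $P=(w_{56},w_{23})$, $Q=(w_{45},w_{12})$ and $R=(w_{35},w_{26})$ are independent, again by (\ref{repl}).
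The triplet-pairs in (\ref{first}) give $P\cdot Q=(w_{13},w_{46})$, $Q\cdot R=(w_{16},w_{34})$ and $P\cdot(Q\cdot R)=(w_{24},w_{15})$.
Since $P\cdot Q$ and $R$ are independent, $[135|246]$ gives $(P\cdot Q)\cdot R=(w_{24},w_{15})$.
\end{proof}

The vertex maps of the system act on $n$ pairs $(x_i,y_i)$. The map $\omega$ exchanges every $x_i$ with $y_i$. The map $\sigma_j$ sends $x_i$ to $q(y_j,x_i;x_j,y_i)$ for $i\ne j$ and fixes the other variables.
Let $W_m$ be the Coxeter group whose graph has a central node with arms of $2$, $2$ and $m-3$ further nodes. Thus $W_3$, $W_4$, $W_5$ have types $A_5$, $E_6$, $\tilde E_6$.
The next result is proved in Section 7.6 of \cite{Atk}. As noted there in Section 8.1, the argument does not require scalar variables. We use it only in Corollary \ref{cox}.
\begin{prop}[Atkinson]\label{atk}
Let $2<m<n$. A rational triplet-pair system is 5-simplex consistent if and only if $\sigma_1,\dots,\sigma_m,\omega$ satisfy
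\begin{equation}\label{rels}
\sigma_i^2=\omega^2=(\sigma_i\omega)^4=(\sigma_i\sigma_j)^2=(\sigma_i\omega\sigma_j\omega)^3=((\sigma_i\sigma_j\omega)^2\sigma_l\omega)^2=\id
\end{equation}
for distinct $i,j,l$. These relations present $W_m$ extended by the exchange of the two arms of length two.
\end{prop}

\section{Tetrahedral consistency and the group law}\label{GL}
Condition (T) is shown here to make the system additive in an algebraic group.

\begin{definition}\label{diff}
Let $G$ be a connected commutative algebraic group, and let $c\in G$ satisfy $2c=0$. Let $X\subset G$ be a closed subvariety for which
\[
\delta:X\times X\to G,\qquad \delta(x,y)=x-y,
\]
is birational. The difference system of $(G,X,c)$ is the closure of the set of solutions of
\begin{equation}\label{add}
x_0+x_1+x_2=y_0+y_1+y_2+c
\end{equation}
in which $x_0,x_1,y_0,y_1$ are general.
\end{definition}
Subvarieties with injective difference map are studied as Sidon sets in \cite{FFK}, and their relation to projective planes is explained in \cite{EM}.

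Write $\delta^{-1}(h)=(\pi(h),\pi(-h))$, so that $\pi(x-y)=x$ and $h=\pi(h)-\pi(-h)$. Then
\begin{equation}\label{qpi}
q(x_0,x_1;y_0,y_1)=\pi(y_0+y_1+c-x_0-x_1).
\end{equation}
In the birational coordinates $h_i=x_i-y_i$ the system reads $h_0+h_1+h_2=c$.
It is therefore invariant under simultaneous permutations of the two triplets and under their exchange, and by (\ref{qpi}) also under $y_0\leftrightarrow y_1$.
These generate all the symmetries in Definition \ref{tps}.
The product in (T) is $(h_0,h_1)\mapsto h_0+h_1-c$, which is associative.
So a difference system is a rational triplet-pair system satisfying (T).

For the converse we use Weil's theorem \cite{Weil}.
Let a variety carry an associative rational product for which $(P,Q)\mapsto(P,P\cdot Q)$ and $(P,Q)\mapsto(P\cdot Q,Q)$ are birational.
Then some birational map from it to a connected algebraic group takes the product to the group law. The group is unique, because a birational map between connected algebraic groups that respects products is an isomorphism.

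\begin{prop}\label{group}
A rational triplet-pair system satisfying (T) is equivalent to a difference system.
\end{prop}
\begin{proof}
Weil's theorem applies, since any two variables from each triplet are coordinates on $V$. It gives a commutative group $G$ and a birational map $\psi:X\times X\dashrightarrow G$ such that, on $V$,
\begin{equation}\label{psi}
\psi(x_0,y_0)+\psi(x_1,y_1)=\psi(y_2,x_2).
\end{equation}
Put $N(x,y)=\psi(x,y)+\psi(y,x)$.
Subtracting from (\ref{psi}) its image under $(x_1,y_1)\leftrightarrow(x_2,y_2)$ gives $N(x_1,y_1)=N(x_2,y_2)$. These arguments are independent, so $N$ is constant.
Adding to (\ref{psi}) its image under exchange of the triplets gives $2N=N$. Hence $N=0$.

The right side of (\ref{psi}) is unchanged by $y_0\leftrightarrow y_1$, and so the left side is too.
Fixing general $x_1,y_1$, we find $\psi(x,y)=\iota(x)+\iota'(y)$ for rational maps $\iota,\iota':X\dashrightarrow G$.
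Now $N=0$ says that $\iota(x)+\iota'(x)=-\iota(y)-\iota'(y)$, so $\iota+\iota'$ is a constant $c$ with $2c=0$.
Thus $\psi(x,y)=\iota(x)-\iota(y)+c$.
As $\psi$ is birational, $\iota$ is birational onto its image. Replacing $X$ by the closure of that image turns (\ref{psi}) into (\ref{add}).
\end{proof}

For a smooth point $a\in X$, we regard the tangent space $T_a$ as a subspace of the Lie algebra $\g$ of $G$.
The differential of $\delta$ is an isomorphism at a general point, so
\begin{equation}\label{trans}
\g=T_a\oplus T_b\qquad\text{for general }(a,b).
\end{equation}
It follows that the sum map $X\times X\to G$ is also dominant.

\section{Cubic consistency and the medial law}\label{ML}
We next translate condition (C) for a difference system, and find that it implies the full consistency.

For $g\in G$ define a commutative rational operation on $X$ by
\[
a\circ_g b=\pi(g-a-b).
\]
Put $d=a\circ_g b$ and $v=a+b+d-g\in X$. The map $(g,a,b)\mapsto(a,b,d,v)$ is birational onto $X^4$, and the inverse $g=a+b+d-v$ is symmetric in $a,b,d$.
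Hence $b\mapsto a\circ_g b$ is a birational involution for general $g,a$.

\begin{prop}\label{medial}
For a difference system the following are equivalent:
\begin{itemize}
\item[(i)] it is 5-simplex consistent;
\item[(ii)] it satisfies (C);
\item[(iii)] $c=0$, and for general $g$ the operation $\circ=\circ_g$ obeys the medial law
\begin{equation}\label{med}
(b\circ p)\circ(a\circ x)=(a\circ p)\circ(b\circ x).
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
Lemma \ref{TC} shows that (i) implies (ii).
To rewrite (C), put $a=w_{35}$, $b=w_{26}$, $p=w_{56}$, $x=w_{23}$ and
\[
g=w_{56}+w_{45}+w_{35}-w_{12}+c=w_{56}+w_{16}+w_{26}-w_{34}.
\]
The two expressions agree by $[345|126]$.
By (\ref{repl}) and the birationality of $\delta$, the variables $g,a,b,p,x$ are birational coordinates equivalent to (\ref{hex}).
Write $\circ=\circ_g$ and $*=\circ_{g+c}$. From the definition of $g$ and from (\ref{qpi}),
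\[
w_{16}=b\circ p,\qquad w_{45}=a*p,\qquad w_{13}=a\circ x,\qquad w_{24}=b*x,
\]
and the two sides of (C) are $w_{16}*w_{13}$ and $w_{45}\circ w_{24}$. So (C) is the identity
\begin{equation}\label{tw}
(b\circ p)*(a\circ x)=(a*p)\circ(b*x).
\end{equation}
When $c=0$ this is (\ref{med}).

Assume (ii). It remains to show that $c=0$ in order to obtain (iii).
The left side of (\ref{tw}) is symmetric in $b,p$ and the right side is symmetric in $a,p$. Both are therefore symmetric in $a,b,p$, and
\begin{equation}\label{tw2}
(b\circ p)*(a\circ x)=(a\circ p)*(b\circ x).
\end{equation}
This holds at every point where each occurrence of $\pi$ is regular.
Take $g=y_0+y_1$ and $x=y_0$, with $y_0,y_1,a,b,p$ general. Then $g$ is general, and
\begin{equation}\label{fixed}
a\circ y_0=\pi(y_1-a)=y_1,\qquad u*y_1=\pi(y_0+c-u).
\end{equation}
The variables $y_0,y_1,a\circ p,b\circ p$ are independent, so every argument of $\pi$ in (\ref{tw2}) is a general element of $G$.
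The identity thus applies, and it says that $\pi(y+c-u)$ does not depend on $u$. Call it $\phi(y)$.
From $h=\pi(h)-\pi(-h)$ and $c=-c$ we get
\[
y+c-u=\phi(y)-\phi(u).
\]
Therefore $\phi(y)-y$ is constant, and then $c=0$.

Finally assume (iii), so that (C) holds.
Define six variables by (\ref{first}), and define $w_{14},w_{25},w_{36}$ by $[134|256]$ and $[124|356]$. By (C) the two values of $w_{14}$ agree.
In $G$, put
\[
E_{ijl}=w_{ij}+w_{jl}+w_{il}-w_{mn}-w_{np}-w_{mp},\qquad s_i=\sum_{j\ne i}w_{ij},
\]
where $mnp$ is the triangle complementary to $ijl$. Then $E_{ijl}-E_{ijm}=s_l-s_m$, and $2E_{123}=s_1+s_2+s_3-s_4-s_5-s_6$.
By construction $E_{123}$, $E_{124}$, $E_{134}$, $E_{234}$ and $E_{345}$ vanish.
Their differences give $s_1=\dots=s_5$, and $E_{123}=0$ gives $s_5=s_6$.
So all the $E_{ijl}$ are equal, and all ten equations (\ref{add}) hold.

To see that the ten triplet-pairs lie in $V$, call an ordering of the vertices \emph{free} if the six variables on the corresponding closed path are independent.
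If $ijlmnp$ is free, then $[ijl|mnp]$ solves (\ref{add}) with two independent variables in each triplet, so it is a general point of $V$.
The ordering $123456$ is free, and cyclic shifts preserve freeness.
So does exchange of the first two vertices, by the first replacement in (\ref{repl}). That replacement uses only triplet-pairs belonging to cyclic shifts of the ordering.
These operations generate $S_6$. Hence every ordering is free, which proves (i).
\end{proof}

\begin{remark}\label{twist}
Take $G=(\C^\times)^2$, $X=\{(x,1-x)\}$ and $c=(-1,1)$. The resulting scalar triplet-pair system
\[
x_0x_1x_2=-y_0y_1y_2,\qquad (1-x_0)(1-x_1)(1-x_2)=(1-y_0)(1-y_1)(1-y_2)
\]
satisfies (T) but not (C). So the expectation in Section 2.1 of \cite{AY1}, that the three known systems exhaust the scalar triplet-pair systems, needs a consistency hypothesis.
\end{remark}

\section{The three-orbit constraint over a commutative algebra}\label{EX}
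We construct the systems that will turn out to form the complete list.

By an \emph{algebra} we mean a finite-dimensional commutative associative $\C$-algebra $A$ with unit element.
An element is a unit exactly when it is nonzero under each of the finitely many homomorphisms $A\to\C$.
A polynomial $r(t)\in A[t]$ of degree at most three is regarded as a binary cubic form, possibly with roots at infinity. It is \emph{primitive} if its coefficients generate the ideal $A$, or equivalently if $r(t)$ is a unit for general $t\in A$.

\begin{definition}
For a primitive cubic $r$, the system $V(A,r)$ on $X=A$ is
\begin{equation}\label{VAr}
\prod_{i=0}^2\frac{x_i-y_0}{x_i-y_1}=\frac{r(y_0)}{r(y_1)},\qquad
\prod_{i=0}^2\frac{y_i-x_0}{y_i-x_1}=\frac{r(x_0)}{r(x_1)}.
\end{equation}
Two pairs $(A,r)$ are isomorphic if they are related by an isomorphism of algebras, a substitution from $GL_2(A)$ in the form $r$, and multiplication of $r$ by a unit.
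\end{definition}
For general $x_0,x_1,y_0,y_1$, the first equation prescribes $(x_2-y_0)/(x_2-y_1)$ as an element $\gamma$ such that $\gamma$ and $1-\gamma$ are units. So it determines $x_2$ rationally, and likewise the second determines $y_2$. We mean by $V(A,r)$ the closure of this graph.
When $A=\C$, equations (\ref{VAr}) are the three-orbit constraint of \cite{Atk}, with the roots of $r$ as the constant orbit.
The equations are covariant under M\"obius transformations over $A$, so isomorphic pairs give equivalent systems.

For a difference system, let $\Theta$ be the restriction to $X$ of the $\g$-valued invariant (Maurer-Cartan) form of $G$. It is closed, and it maps the tangent space at $a$ isomorphically onto $T_a$.

\begin{prop}\label{exist}
$V(A,r)$ is a 5-simplex consistent rational triplet-pair system. It is equivalent to a difference system with $c=0$ in which, for an identification $\g=A^2$ and with $t$ the coordinate on $A$,
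\begin{equation}\label{MC}
\Theta=(1,t)\,\frac{dt}{r(t)}.
\end{equation}
\end{prop}
\begin{proof}
A M\"obius transformation sending a general point to infinity, followed by a unit multiple, makes $r$ monic: $r(t)=t^3+r_2t^2+r_1t+r_0$. The shape of (\ref{MC}) is preserved by such transformations, with a linear change of basis in $A^2$.
Put $B=A[z]/(r(z))$ and $G=B^\times/A^\times$. This is a connected commutative group of dimension $2\dim A$.
When $r(t)$ is a unit, so is $z-t$. Let $\iota(t)\in G$ be its class.

Suppose $\iota(x)/\iota(y)=\iota(x')/\iota(y')$, with $x-y$ a unit.
Then $(z-x)(z-y')$ and $(z-x')(z-y)$ are proportional in $B$. They are monic of degree two, so they are equal as polynomials.
Putting $z=x$ gives $x'=x$, and hence $y'=y$.
So the difference map is injective on a dense open set, and by dimension it is birational.

We thus have a difference system with $c=0$. Its equation (\ref{add}) says that
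\[
\prod_i(z-x_i)-\lambda\prod_i(z-y_i)=(1-\lambda)\,r(z)\qquad\text{in }A[z]
\]
for a unit $\lambda$. Evaluation at $z=y_0,y_1$ and at $z=x_0,x_1$ gives (\ref{VAr}). So this difference system is $V(A,r)$.

Fix general $y_0,y_1$, let $g=\iota(y_0)\iota(y_1)$, and use the birational coordinate $\tau(x)=(x-y_0)/(x-y_1)$.
By (\ref{VAr}), $\tau(a)\tau(b)\tau(a\circ_g b)$ is a constant $\kappa$.
Both sides of (\ref{med}) then have coordinate $\kappa^{-1}\tau(a)\tau(b)\tau(p)\tau(x)$, and Proposition \ref{medial} gives the consistency.

Lastly $\g=B/A$ and $\Theta=-dt/(z-t)$. Dividing $r(z)-r(t)$ by $z-t$ shows that
\[
-\frac{1}{z-t}\equiv\frac{(z^2+r_2z)+tz}{r(t)}\pmod A.
\]
This is (\ref{MC}) in the basis $z^2+r_2z,\ z$.
\end{proof}

\section{Recovering the algebra and the cubic}\label{REC}
Throughout this section the system is a difference system with $c=0$ that obeys the medial law. We construct $A$ and $r$ from it.

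\subsection{The algebra of tangent spaces}
A \emph{frame} is a general triple $(y_0,y_1,e)\in X^3$.
Fix one, and write $\circ=\circ_{y_0+y_1}$, so that $a\circ b=q(a,b;y_0,y_1)$.
By (\ref{trans}) we have $\g=T_{y_0}\oplus T_{y_1}$, and a general $T_a$ is the graph of an isomorphism $L_a:T_{y_0}\to T_{y_1}$.
Put $T=T_{y_0}$ and identify $T_{y_1}$ with $T$ through $L_e$. Then
\[
\g=T\oplus T,\qquad T_a=\{(\xi,t(a)\xi):\xi\in T\},\qquad t(a)=L_e^{-1}L_a\in\End(T).
\]
The rational map $t$ is regular at every smooth point $a$ for which $T_a$ is complementary to $T_{y_1}$. In particular $t(y_0)=0$ and $t(e)=1$.
Let $Y\subset\End(T)$ be the closure of its image.

\begin{lemma}\label{mult}
The set $Y$ is commutative and closed under multiplication, and $U=Y\cap GL(T)$ is a group. For some constant $\kappa\in U$,
\begin{equation}\label{kappa}
t(a)\,t(b)\,t(a\circ b)=\kappa.
\end{equation}
\end{lemma}
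\begin{proof}
As in (\ref{fixed}), for general $a$ the map $x\mapsto a\circ x$ is regular at $y_0$ and $y_1$, and exchanges them.
The point $x+(a\circ x)+a-y_0-y_1$ lies on $X$, and it equals $a$ when $x$ is $y_0$ or $y_1$.
So if the differential at either point sends $\xi$ to $\xi'$, then $\xi+\xi'\in T_a$.
This means that the differential is $L_a$ at $y_0$ and $L_a^{-1}$ at $y_1$.

Differentiating (\ref{med}) with respect to $x$ at $x=y_0$ now gives
\begin{equation}\label{dmed}
t(b\circ p)^{-1}t(a)=t(a\circ p)^{-1}t(b).
\end{equation}
Put $d=a\circ p$. Then $a,b,d$ are independent and $p=a\circ d$, so
\[
t(a)\,t(b)^{-1}\,t(d)=t\big(b\circ(a\circ d)\big).
\]
The right side belongs to $Y$ and is symmetric in $a,d$. The same is therefore true of the left side, wherever it is defined.
Taking $b=e$ shows that $Y$ is commutative and closed under products. Taking $a=d=e$ shows that $U$ is closed under inverses.
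By (\ref{dmed}), $t(a)t(p)t(a\circ p)$ does not depend on $a$. By symmetry it does not depend on $p$ either.
\end{proof}

\begin{lemma}\label{alg}
$Y$ is a commutative subalgebra $A$ of $\End(T)$.
\end{lemma}
\begin{proof}
Let $A$ be the algebra generated by $Y$, and let $\uu\subset A$ be the Lie algebra of $U$.
The group $U$ is open and dense in $Y$, so the tangent space of $Y$ at $u\in U$ is $u\uu$.
Consider the subalgebra $S=\{s\in A:s\uu\subset\uu\}$.

For general $y\in X$, the triple $(y,y_1,e)$ is also a frame. Put $\zeta=t(y)$, so that $\zeta$ and $1-\zeta$ are invertible.
Identify $T_y$ with $T$ by the first projection. The decomposition
\[
(\xi,t\xi)=(\xi,\zeta\xi)+(0,(t-\zeta)\xi)
\]
shows that in the new frame $t$ is replaced by $(1-\zeta)^{-1}(t-\zeta)$.
Lemma \ref{mult} in that frame gives
\[
\zeta+(u-\zeta)(1-\zeta)^{-1}(v-\zeta)\in Y\qquad\text{for all }u,v\in Y.
\]
Take $u\in U$. At $v=1$ this expression equals $u$, and differentiating in $v$ there gives $(u-\zeta)(1-\zeta)^{-1}\uu\subset u\uu$.
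In other words $(1-\zeta u^{-1})(1-\zeta)^{-1}\in S$.
As $u$ runs over $U$, so does $\zeta u^{-1}$. Taking the closure,
\[
(1-v)(1-\zeta)^{-1}\in S\qquad\text{for all }v\in Y.
\]
Since $0\in Y$, we have $(1-\zeta)^{-1}\in S$. Its inverse is a polynomial in it, so $1-\zeta\in S$ as well. Hence $Y\subset S$, and $S=A$.

Thus $\uu$ is an ideal of $A$, and every tangent space $u\uu$ of $U$ equals $\uu$. Since $U$ is connected, $Y\subset1+\uu$.
Using $0\in Y$ once more, we get $1\in\uu$ and so $\uu=A$. Then $\dim Y=\dim A$, and $Y=A$.
\end{proof}

\begin{lemma}\label{form}
The algebra $A$ has dimension $k$, and $T$ is a free $A$-module of rank one. After choosing a generator of $T$,
\begin{equation}\label{rho}
\Theta=(1,t)\,\frac{dt}{\rho}
\end{equation}
for a rational map $\rho:X\dashrightarrow A^\times$.
\end{lemma}
\begin{proof}
Write $\Theta=(\vartheta,t\vartheta)$. At a general point, $\vartheta$ is an isomorphism from the tangent space to $T$.
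Both $\vartheta$ and $t\vartheta$ are closed, so $dt\wedge\vartheta=0$. That is,
\[
dt(\xi)\,\vartheta(\eta)=dt(\eta)\,\vartheta(\xi)
\]
for all tangent vectors $\xi,\eta$.
By Lemma \ref{alg}, $dt$ is onto $A$ at a general point. Choose $\xi$ with $dt(\xi)=1$ and put $F=\vartheta(\xi)$. Then $\vartheta(\eta)=dt(\eta)F$ for all $\eta$.
As $\vartheta$ is bijective, $dt$ is bijective and $F$ freely generates $T$.
In particular $\xi$ is unique, so $F$ depends rationally on the point. Identify $T$ with $A$ and put $\rho=1/F$.
\end{proof}

\subsection{The cubic form}
We keep the same frame. Let $x_0,x_1$ be general, and let $x_2,y_2$ complete the triplet-pair. Write $t_i=t(x_i)$, $\rho_i=\rho(x_i)$ and $\tau=t(y_2)$.
On $V$ any two of the six variables are independent. So by (\ref{trans}), $\tau\in A$ is defined, and $t_i$, $t_i-t_j$ and $t_i-\tau$ are units.

\begin{lemma}\label{cubic}
There is a unit $\nu$, depending on $x_0,x_1$, such that
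\begin{equation}\label{coll}
\rho_i=\nu\,t_i(t_i-\tau),\qquad i=0,1,2.
\end{equation}
Moreover $\rho=r(t)$ for a primitive cubic $r\in A[t]$, and $t:X\dashrightarrow A$ is birational.
\end{lemma}
\begin{proof}
Differentiate $x_0+x_1+x_2-y_2=y_0+y_1$ with the frame fixed. Apply the map $(\alpha,\beta)\mapsto\beta-\tau\alpha$ on $\g=A^2$, which annihilates $T_{y_2}$. By (\ref{rho}) and (\ref{kappa}) respectively,
\[
\sum_i\frac{t_i(t_i-\tau)}{\rho_i}\,\frac{dt_i}{t_i}=0,\qquad \sum_i\frac{dt_i}{t_i}=0.
\]
The values of $dt_0$ and $dt_1$ can be chosen freely in $A$. So the three coefficients in the first sum are equal, which is (\ref{coll}).

For $f=\rho/t$, equation (\ref{coll}) says that the three points $(t_i,f_i)$ are collinear:
\begin{equation}\label{fe}
(t_1-t_2)f_0+(t_2-t_0)f_1+(t_0-t_1)f_2=0,\qquad t_0t_1t_2=\kappa.
\end{equation}
Let $D$ be the rational vector field on $X$ with $Dt=t$, which exists because $dt$ is bijective. Let $\Delta=D_0-D_1$ act on functions of $(x_0,x_1)$.
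Then $\Delta t_2=0$. Since $dt$ is injective at $x_2$, also $\Delta f_2=0$.
Hence $\Delta^2-1$ annihilates the last term of (\ref{fe}).
Apply it to (\ref{fe}) and multiply by $t_0t_1$. With
\[
u=(D^2-2D)f,\qquad v=(D^2-1)f,
\]
the result is
\[
t_1^2\,(t_0u_0)-\kappa v_0=(t_1u_1)\,t_0^2-\kappa v_1.
\]
Use this for two fixed general values of $x_1$, for which the difference of the values of $t_1^2$ is a unit. It shows that $tu$ and $v$ belong to $A+At^2$.
Now $v-u=(2D-1)f$, and so
\[
3f=(2D-3)(v-u)-4u\ \in\ At^{-1}+A+At+At^2.
\]
Thus $\rho=tf$ is a polynomial $r(t)$ of degree at most three. It is primitive because $\rho$ takes unit values.

Let $X^\circ$ be a smooth dense open set on which $t$ is \'etale and (\ref{rho}) holds. Let $Z$ be a component of $\{(x,x')\in X^\circ\times X^\circ:t(x)=t(x')\}$. It dominates both factors.
Since $\Theta=(1,t)dt/r(t)$ depends only on $t$, the map $x'-x:Z\to G$ has zero differential. So it is a constant $h$, and $X+h=X$.
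Then $\delta(x+h,y+h)=\delta(x,y)$, and the birationality of $\delta$ forces $h=0$.
Hence $t$ is injective on $X^\circ$, and is birational.
\end{proof}

\subsection{Independence of the frame}
We have now obtained a description of the form (\ref{MC}) from each frame. The next lemma compares such descriptions.

\begin{lemma}\label{uniq}
Suppose that (\ref{MC}) holds for an identification $\g=A^2$ and a birational coordinate $t:X\dashrightarrow A$. Then
\[
A=\{\varphi\in\End(\g):\varphi T_a\subset T_a\text{ for general }a\},
\]
and $r$, regarded as a cubic form on the $A$-module $\g$, is determined by $\Theta$ up to a constant unit.
Any two such descriptions therefore differ by an isomorphism of pairs $(A,r)$ and the corresponding M\"obius change of $t$.
\end{lemma}
\begin{proof}
We have $T_a=A\cdot(1,t(a))$, so $A$ preserves these spaces.
Conversely, a map $\varphi$ that preserves them for general $a$ preserves $A\cdot(1,t)$ for every $t\in A$, and also the limit $A\cdot(0,1)$.
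The cases $t=0,\infty,1$ give $\varphi=\mathrm{diag}(\varphi_1,\varphi_1)$. The remaining cases show that $\varphi_1$ commutes with multiplication by $A$, so $\varphi_1\in A$.

Two descriptions thus have the same algebra, and differ by the choice of an $A$-basis of $\g$.
In terms of a generator $\mathbf u$ of $T_a$, equation (\ref{MC}) reads
\[
\Theta=\mathbf u\,\det(\mathbf u,d\mathbf u)/r(\mathbf u).
\]
This is unchanged when $\mathbf u$ is multiplied by a unit-valued function. A change of basis multiplies $\det$ by a constant unit, which gives the claim about $r$.
\end{proof}

\begin{prop}\label{conv}
The coordinate $t$ is an equivalence between the given system and $V(A,r)$.
\end{prop}
\begin{proof}
By (\ref{coll}), the cubic $r(t)-\nu t(t-\tau)$ vanishes at $t_0,t_1,t_2$, whose differences are units. It is therefore a multiple of $\prod_i(t-t_i)$.
As a binary cubic, $t(t-\tau)$ has the roots $0,\infty,\tau$, which correspond to $T_{y_0},T_{y_1},T_{y_2}$. So
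\begin{equation}\label{pencil}
r\in A\,P_x+A\,P_y,
\end{equation}
where $P_x$ and $P_y$ are the products of primitive linear forms on $\g$ that vanish on the $T_{x_i}$ and on the $T_{y_i}$ respectively.

By Lemma \ref{uniq}, statement (\ref{pencil}) does not refer to the frame. Every general pair $y_0,y_1$ is part of a frame, so (\ref{pencil}) holds at a general point of $V$.
In one fixed coordinate $t$ it reads
\[
r(z)=\mu\prod_i\big(z-t(x_i)\big)+\mu'\prod_i\big(z-t(y_i)\big),\qquad \mu,\mu'\in A.
\]
Evaluate this at $t(y_0),t(y_1)$ and at $t(x_0),t(x_1)$, where $r$ takes unit values. Taking ratios gives (\ref{VAr}), and these equations determine $t(x_2)$ and $t(y_2)$.
\end{proof}

\section{Characterisation of the consistent systems}\label{CH}
The preceding sections combine to give the classification, which we then make explicit for small $k$.

\begin{theorem}\label{main}
For a rational triplet-pair system on a variety of dimension $k$, the following are equivalent:
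\begin{itemize}
\item[(i)] it is 5-simplex consistent;
\item[(ii)] it satisfies (T) and (C);
\item[(iii)] it is equivalent to $V(A,r)$, for a commutative algebra $A$ of dimension $k$ and a primitive binary cubic $r$ over $A$.
\end{itemize}
The systems $V(A,r)$ and $V(A',r')$ are equivalent if and only if the pairs are isomorphic. Every equivalence between them is an isomorphism of algebras followed by a M\"obius transformation over $A'$.
\end{theorem}
\begin{proof}
Lemma \ref{TC} gives (ii) from (i). Propositions \ref{group}, \ref{medial} and \ref{conv} give (iii) from (ii). Proposition \ref{exist} gives (i) from (iii).

Let $\phi$ be an equivalence from $V(A,r)$ to $V(A',r')$, and realise both as difference systems by Proposition \ref{exist}.
Then $\phi\times\phi$ respects the products in (T). So there is an isomorphism $\Phi:G\to G'$ with $\Phi(x-y)=\phi(x)-\phi(y)$.
Differentiating in $x$ gives $d\Phi\circ\Theta=\phi^*\Theta'$.
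Thus $(A',r')$, with the coordinate $t'\circ\phi$, is a second description of $\Theta$ in the form (\ref{MC}), and Lemma \ref{uniq} applies.
\end{proof}

With Proposition \ref{atk}, this identifies all the birational groups that the construction of \cite{Atk} can produce.
\begin{corollary}\label{cox}
Let $2<m<n$. For every pair $(A,r)$, the vertex maps of (\ref{VAr}) give a birational representation of the extended group $W_m$ on $A^{2n}$.
Up to equivalence, these are the only rational triplet-pair systems whose vertex maps satisfy (\ref{rels}).
\end{corollary}

A nonzero binary cubic over $\C$ is determined up to isomorphism by the multiplicities of its roots. This settles the scalar case.
\begin{corollary}
A 5-simplex consistent system on $\mathbb P^1$ is M\"obius equivalent to exactly one of the systems with $r=t(t-1)$, $r=t$ and $r=1$. These are the triplet-pair forms of $F_I$, $F_{II}$ and $F_{IV}$.
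\end{corollary}

\begin{corollary}\label{nf}
Every 5-simplex consistent system is equivalent to a product of systems $V(A,r)$ in which $A$ is local, with maximal ideal $\mm$, and $r$ is one of
\[
t(t-1),\qquad t+\alpha t^3,\qquad 1+\alpha t^2+\beta t^3,\qquad \alpha,\beta\in\mm.
\]
Each factor is obtained from $F_I$, $F_{II}$ or $F_{IV}$ respectively by successively adjoining variables that obey linear, possibly inhomogeneous, equations.
\end{corollary}
\begin{proof}
An algebra is a product of local ones, and (\ref{VAr}) splits accordingly.
For local $A$, the simple roots of $r$ modulo $\mm$ lift by Hensel's lemma.
If there are three, send them to $0,1,\infty$.
If there is one, send it to $\infty$, complete the square in the remaining quadratic, and replace $t$ by $1/t$.
If there is none, make $r$ monic, remove the quadratic term, and replace $t$ by $1/t$.
For the last statement, pass successively from $A/\mm^j$ to $A/\mm^{j+1}$. The new components lie in an ideal of square zero, so they enter the equations linearly.
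\end{proof}

\begin{corollary}
There are exactly twelve inequivalent 5-simplex consistent systems with two components. Six are products of scalar systems. The others have $A=\C[\epsilon]/(\epsilon^2)$ and
\[
r=t(t-1),\quad t,\quad 1,\quad t+\epsilon t^3,\quad 1+\epsilon t^2,\quad 1+\epsilon t^3.
\]
For every $k\ge7$ there are infinitely many inequivalent systems.
\end{corollary}
\begin{proof}
The algebra $\C\times\C$ gives the six unordered pairs of scalar systems. The only other algebra of dimension two is $\C[\epsilon]/(\epsilon^2)$.
There we write $r=r_0+\epsilon r_1$, where $r_0$ is $t(t-1)$, $t$ or $1$. It has a root at infinity of multiplicity $\ell=1$, $2$ or $3$.
Substitutions and units congruent to the identity modulo $\epsilon$ add to $r_1$ an arbitrary cubic vanishing to order at least $\ell-1$ at infinity.
So $\min(\mathrm{ord}_\infty r_1,\ell-1)$ is an invariant, and it takes $\ell$ values.
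Rescaling $\epsilon$, and translating $t$ when $r_0=1$, reduces each case to the listed form. This gives $1+2+3$ classes.
The last statement holds because there are infinitely many algebras of each dimension $k\ge7$ \cite{Poo}.
\end{proof}

The first three of the listed cubics give a scalar system together with its linearisation. The last three give neither a product nor a linearisation.
For example, take $r=1+\epsilon t^3$, and let $e_j$ denote the elementary symmetric functions of a triplet. Comparing coefficients in (\ref{pencil}) gives
\[
e_j(x)-e_j(y)=\epsilon\,e_j(y)\big(e_3(x)-e_3(y)\big),\qquad j=1,2.
\]
With $x_i=u_i+\epsilon\xi_i$ and $y_i=v_i+\epsilon\eta_i$, this is the two-component system
\begin{gather*}
e_1(u)=e_1(v)=:e_1,\qquad e_2(u)=e_2(v)=:e_2,\\
\sum_i(\xi_i-\eta_i)=e_1\,(u_0u_1u_2-v_0v_1v_2),\\
\sum_i(u_i\xi_i-v_i\eta_i)=(e_1^2-e_2)(u_0u_1u_2-v_0v_1v_2).
\end{gather*}

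\section{Discussion}\label{D}
The two parts of 5-simplex consistency have been found to play separate roles.
Tetrahedral consistency supplies a commutative algebraic group.
The Yang-Baxter property then forces the tangent spaces of $X$ to form the projective line over a commutative algebra, and forces the invariant form to have a cubic denominator.
The three-orbit constraint, which arose in \cite{Atk} from the trisection of elliptic periods, is thereby characterised by symmetry and consistency alone.

The theorem also answers the question about matrix variables.
A consistent system on $N\times N$ matrices is a system with $N^2$ components, so after a birational change of variable it is a system over a commutative algebra of that dimension.
By Corollary \ref{nf}, all of its nonlinearity of the Yang-Baxter kind is carried by copies of the three scalar maps.
This does not conflict with the non-abelian maps of \cite{KK}, which lack the symmetry between variables and parameters.

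We have worked over $\C$, and have not considered positive characteristic or non-commutative algebras of infinite dimension.
Remark \ref{twist} shows that (C) cannot be dropped from Theorem \ref{main}(ii).
We do not know whether (T) can be dropped, that is, whether the Yang-Baxter property alone implies 5-simplex consistency for multi-component triplet-pair systems.

\end{document}
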